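# Sharp ergodicity criteria for Gibbs samplers in linear latent non-Gaussian models

Claude

*Autonomous unpublished manuscript*

**Abstract.** Awadelkarim, Bolin, Jin, Simas and Wallin proved that the Gibbs sampler for linear latent models with generalized inverse Gaussian (GIG) mixing is geometrically ergodic, subject to a "null-smallness" condition in two boundary regimes. We give necessary and sufficient conditions for geometric ergodicity, for compactness and for the trace-class property. For gamma mixing, null-smallness can be dropped. For skew-$t$ noise, geometric ergodicity can fail: it does so exactly when the effective design matrix has a nonzero nonnegative null vector. In that case we find the exact polynomial rate of convergence from every starting point. The criteria allow log-concave errors, coordinate-dependent parameters, and mixing laws that are arbitrary near the origin.

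## 1. Introduction

Awadelkarim et al. [1] study the model

$$
Y\mid W\sim N(m_0+AW,\sigma_\epsilon^2I),\qquad KW\mid V\sim N\big(\mu(V-h),\sigma^2\operatorname{diag}V\big),\qquad V_i\overset{\rm iid}{\sim}\mathrm{GIG}(p,a,b).\tag{1}
$$

Here $K$ is an invertible $n\times n$ matrix, and the GIG density is proportional to $v^{p-1}e^{-(av+b/v)/2}$. All parameters are fixed. The Gibbs sampler alternates between $W\mid V,Y$ and $V\mid W,Y$. Let $\Lambda$ be the Markov operator of the $V$-chain on $L^2$ of its stationary law.

### Previous results

The best results we know for this sampler are those of [1].

* $\Lambda$ is trace class if $a>0$ and either $b>0$ or $p>1/2$.
* In the other regimes, the chain is geometrically ergodic if $\mu=0$ or if the *null-smallness* condition
$$
\frac{|\mu|}{\sqrt{\sigma^2a+\mu^2}}\,|\Pi\mathbf 1|_2<1\tag{2}
$$
holds. Here $\Pi$ is the orthogonal projection onto $K\ker A$.
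* $\Lambda$ is not trace class if $a=\mu=0$ and $A=0$.

The trace-class property is listed in [1] as unknown for $b=0,\ p\le1/2$ and for $a=0,\ \mu\ne0$.

There are related results for symmetric mixtures. Pal and Khare [2] proved geometric ergodicity for the normal-gamma regression sampler. Zhang, Khare and Xing [3] showed that its two-block version is trace class exactly when the gamma shape exceeds $1/2$. De la Cruz and Humeniy [4] give sufficient conditions for geometric ergodicity in mixed models with arbitrary design, when the mixing variance has a finite negative moment of some order above $1/2$. The samplers in [2–4] also update variance parameters, so they differ from the one studied here. None of them allows skewness.

### What is new

Let $\delta_k(v)$ be the total variation distance to stationarity of the $V$-chain after $k$ steps from $v$. Put
$$\mathcal K_+=(K\ker A)\cap[0,\infty)^n.$$

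**Theorem 1.** *In model (1), the following classification holds for all $A$, $K$ and data.*

| Regime | Geometrically ergodic | $\Lambda$ compact | $\Lambda$ trace class |
|---|---|---|---|
| $a>0$, and $b>0$ or $p>\frac12$ | yes | yes | yes |
| $a>0,\ b=0,\ p=\frac12$ | yes | yes | no |
| $a>0,\ b=0,\ p<\frac12$ | yes | no | no |
| $a=0,\ \mu=0$ | yes | iff $\ker A=\{0\}$ | iff $\ker A=\{0\}$ |
| $a=0,\ \mu\ne0$ | iff $\mathcal K_+=\{0\}$ | iff $\mathcal K_+=\{0\}$ | iff $\mathcal K_+=\{0\}$ |

*(i) In the last row, suppose $\mathcal K_+\neq\{0\}$. Let $s_*$ be the smallest support size of a nonzero vector in $\mathcal K_+$. Then, for every starting point $v$,*
$$\delta_k(v)\asymp k^{-\kappa},\qquad \kappa=s_*(1+|p|)-1 .$$

*(ii) In the third row, the essential spectral radius of $\Lambda$ equals*
$$\lambda(p)=\frac{\Gamma(\frac{1-p}2)^2}{\Gamma(\frac12)\,\Gamma(\frac12-p)} .$$

Since $1-\lambda(p)\asymp p^2$ as $p\to0$, the spectral gap in the third row is $O(p^2)$, whatever the design and data. Table 2 of [1] enters "No" for the trace-class property in the fourth row. The proof there covers $A=0$, and Theorem 1 shows that the answer depends on $A$.

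**Example.** Take an AR(1) model, with $(KW)_1=W_1$ and $(KW)_i=W_i-\phi W_{i-1}$ for some $0<\phi<1$. Let the noise be skew-$t$ ($a=0$, $\mu\ne0$), and let $A$ select the observed times.

* If time $n$ is observed, then $AK^{-1}$ has a strictly positive row, so $\Lambda$ is trace class. This includes the case where only time $n$ is observed. There $|\Pi\mathbf 1|_2^2\ge n-(1-\phi)^{-2}$, so (2) fails for large $n$.
* If time $n$ is not observed, then $s_*=1$ and $\delta_k(v)\asymp k^{-|p|}$.

The table and part (i) are special cases of Theorems 2 and 3 below, which treat a much larger class of models.

The proofs combine a new energy estimate (Lemma 6) and a Hardy inequality along the edges of a cone (Lemma 8) with several established tools. These are conformal decompositions [5], the passage from Lyapunov functions to Poincaré inequalities [6, 7], and weak Poincaré inequalities [7, 8]. The negative-moment drift function in Section 7 is adapted from [1, 2].

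## 2. The general criteria

We write $f\lesssim g$ for $f\le Cg$, and $f\asymp g$ for a two-sided bound. Constants may depend on the model, including $n$ and the data.

Let $B$ be any $m\times n$ matrix. Let $\ell:\mathbb R^m\to[0,\infty)$ be convex, with $\ell(z)\to\infty$ as $|z|\to\infty$. Under the prior, the pairs $(X_i,V_i)$ are independent, with
$$V_i\sim H_i,\qquad X_i\mid V_i\sim N(\mu_iV_i,V_i).$$
The posterior $\pi$ is the prior reweighted by $e^{-\ell(Bx)}$. Its marginals are $\pi_X$ and $\pi_V$. Our only standing assumption on the probability measures $H_i$ on $(0,\infty)$ is:

**(T)** On $(1,\infty)$, $H_i$ has a density $\asymp v^{q_i-1}e^{-a_iv/2}$, where $a_i\ge0$, and $q_i<0$ if $a_i=0$.

Starting from $V^0=v$, the sampler draws $X^{k+1}\sim\pi(\cdot\mid V^k)$ and then $V^{k+1}\sim\pi(\cdot\mid X^{k+1})$. Define $T:L^2(\pi_X)\to L^2(\pi_V)$ by $Tf(v)=\mathbb E_\pi[f(X)\mid V=v]$. The $X$-chain has operator $P=T^*T$ and the $V$-chain has operator $\Lambda=TT^*$. These operators have the same nonzero spectrum, with multiplicities.

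Both chains are reversible and have strictly positive transition densities with respect to their stationary laws. For such chains, geometric ergodicity is equivalent to an $L^2$ spectral gap [9, 10]. It is therefore equivalent to the inequality $\operatorname{Var}f\lesssim\mathcal E(f)$ on $L^2(\pi_X)$, where
$$
\mathcal E(f)=\langle f,(I-P)f\rangle=\min_\psi\mathbb E_\pi\big(f(X)-\psi(V)\big)^2.\tag{3}
$$
The minimum is attained at $\psi=Tf$.

**Conditions at the origin.** For $t>0$, put
$$\gamma_i(t)=\int v^{-1/2}e^{-t^2/(2v)}H_i(dv).$$
This function is decreasing and integrable. Consider three conditions:

* **(Bd)** $\gamma_i$ is bounded, that is, $\int v^{-1/2}H_i(dv)<\infty$.
* **(SV)** $\gamma_i(t/2)/\gamma_i(t)\to1$ as $t\downarrow0$.
* **(A₁)** $\int_0^t\gamma_i\lesssim t\gamma_i(t)$ for $0<t\le1$.

The second is slow variation, and the third is a local form of Muckenhoupt's $A_1$ condition [11]. Clearly (Bd) implies (SV). Also (SV) implies (A₁): for small $t$ we have $\gamma_i(2^{-j}t)\le(3/2)^j\gamma_i(t)$ for all $j\ge0$, and we sum over dyadic intervals. When no index is mentioned, a condition is required for every $i$.

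**Conditions at infinity.** Put
$$c_i=\sqrt{a_i+\mu_i^2},\qquad N(x)=\sum_ic_i|x_i|,\qquad \beta_i=\begin{cases}1-q_i,&c_i>0,\\ 1-2q_i,&c_i=0,\end{cases}$$
and define the cone
$$\mathcal C=\{u\in\ker B:\ \mu_iu_i=c_i|u_i|\text{ for all }i\}.$$
Write $I(u)$ for the support of $u$. If $u\in\mathcal C$ and $i\in I(u)$, then $a_i=0$, and hence $\beta_i>1$. For $u\in\mathcal C\setminus\{0\}$, let
$$\kappa(u)=\sum_{i\in I(u)}\beta_i-1>0.$$

**Theorem 2.**

*(a) The sampler is geometrically ergodic if and only if (A₁) holds and $N$ vanishes on $\mathcal C$. In that case $\delta_k(v)$ decays geometrically for every $v$.*

*(b) Suppose (A₁) holds and $N$ does not vanish identically on $\mathcal C$. Let $\kappa=\min\{\kappa(u):u\in\mathcal C,\ N(u)>0\}$. Then, for every $v\in(0,\infty)^n$,*
$$\delta_k(v)\asymp k^{-\kappa}\qquad(k\ge1),$$
*with constants depending on $v$. The stationary lag-$k$ autocovariance of every bounded function of $X$ is $O(k^{-\kappa})$, and this order is attained. In particular, all bounded functions of $X$ have finite asymptotic variance if and only if $\kappa>1$.*

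**Theorem 3.** *$\Lambda$ is compact if and only if $\mathcal C=\{0\}$ and (SV) holds. It is trace class if and only if $\mathcal C=\{0\}$ and (Bd) holds.*

For example, the horseshoe prior with fixed global scale has $\mu_i=a_i=0$ and $\gamma_i(t)\sim C\log(1/t)$. Its sampler is always geometrically ergodic and never trace class. It is compact exactly when $B$ is injective.

**Deduction of the table and Theorem 1(i).** In (1), set $X=(KW+\mu h)/\sigma$. This gives the general model with $B=\sigma AK^{-1}$, $\mu_i=\mu/\sigma$, $a_i=a$, $q_i=p$ and quadratic $\ell$. Note that $\ker B=K\ker A$.

* If $a>0$, then $\mathcal C=\{0\}$.
* If $a=\mu=0$, then $\mathcal C=\ker B$ and $N\equiv0$.
* If $a=0$ and $\mu\ne0$, then $\mathcal C=\operatorname{sign}(\mu)\mathcal K_+$, the function $N$ is a norm, and $\beta_i=1+|p|$.

Condition (Bd) holds if $b>0$ or $p>1/2$. For $b=0$ we have $\gamma_i(t)\propto\int_0^\infty v^{p-3/2}e^{-t^2/(2v)-av/2}dv$. As $t\downarrow0$, this is asymptotic to $C\log(1/t)$ if $p=1/2$, and to $Ct^{2p-1}$ if $p<1/2$. So (SV) holds without (Bd) in the first case, and (A₁) holds without (SV) in the second. Now apply Theorems 2 and 3. ∎

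## 3. Preliminaries

We discard the null set on which some $x_i$ vanishes. Define
$$d_i(t,v)=\frac{(|t|-c_iv)^2}{2v},\qquad D(x,v)=\sum_id_i(x_i,v_i),\qquad \rho_0(x)=\sum_i(c_i|x_i|-\mu_ix_i),$$
$$U(x)=\ell(Bx)+\rho_0(x),\qquad \rho(x)=|Bx|_1+\rho_0(x).$$
All these functions are nonnegative. Let $\nu_i(dv)=v^{-1/2}e^{a_iv/2}H_i(dv)$ and $\nu=\bigotimes_i\nu_i$. Expanding the normal densities gives
$$
\pi(dx,dv)\propto e^{-U(x)-D(x,v)}\,dx\,\nu(dv).\tag{4}
$$
Unless stated otherwise, densities in $v$ are taken with respect to $\nu$.

The function $U$ is convex, $\rho$ is sublinear, and $\mathcal C=\{\rho=0\}$. A finite coercive convex function is locally bounded and grows at least linearly. Hence
$$
\rho\lesssim1+U,\qquad\text{and $U$ is bounded on each set }\{\rho\le R\}.\tag{5}
$$
From $t^2/v\le2d_i(t,v)+2c_i|t|$ we get
$$
\frac{y^2}{v}\le2d_i(t,v)+\frac{2c_iy^2}{|t|}\qquad\text{whenever }|y|\le|t|.\tag{6}
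$$
For a positive function $G$ we have $2f(x)f(x')\le f(x)^2G(x')/G(x)+f(x')^2G(x)/G(x')$. Together with reversibility, this gives the Schur test
$$
\langle f,Pf\rangle\le\int f^2\,\frac{PG}{G}\,d\pi_X.\tag{7}
$$

We also use the following fact, obtained by integrating $e^{-\ell(Bx)}$ over the other coordinates.

**(L)** The posterior law of $(X_i,V_i)$ is its prior law multiplied by $L_i(x_i)$, where $L_i$ is bounded, continuous and strictly positive.

### One-dimensional estimates

For $s>0$, let $Z_{i,s}(t)=\int e^{-sd_i(t,v)}\nu_i(dv)$. The prior density of $X_i$ is $g_i(t)\propto e^{\mu_it-c_i|t|}Z_{i,1}(t)$. Put $\bar\gamma_i(t)=\int_0^t\gamma_i$ and
$$\omega_i(t)=\frac{\bar\gamma_i(|t|)}{|t|\,\bar\gamma_i(1)}\quad(0<|t|\le1),\qquad\omega_i(t)=|t|^{-\beta_i}\quad(|t|\ge1).$$
Note that $\omega_i\ge1$ on $0<|t|\le1$. Write $\omega(x)=\prod_i\omega_i(x_i)$.

**Lemma 4.** *Fix $s>0$.*

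*(a) $Z_{i,s}(t)\asymp\gamma_i(\sqrt s\,|t|)$ for $0<|t|\le1$, and $Z_{i,s}(t)\asymp|t|^{-\beta_i}$ for $|t|\ge1$.*

*(b) Assume (A₁). There is $\lambda_0<2$ such that $\omega_i(t/2)\le\lambda_0\omega_i(t)$ for $0<|t|\le1$. Moreover, $\omega_i(t)\asymp\omega_i(t')$ for $|t|\le|t'|\le2|t|$, we have $\omega_i\asymp\gamma_i$ on each interval $(0,R]$, and $Z_{i,s}\asymp\omega_i$ everywhere.*

*Proof.* We drop the index $i$.

(a) Let $|t|\le1$. On $v\le1$ we have $d=t^2/(2v)+O(1)$ and $\nu\asymp v^{-1/2}H$. By (T), the range $v>1$ contributes an amount $\asymp1$ to both $Z_s(t)$ and $\gamma(\sqrt s|t|)$. This proves the first claim.

Let $|t|\ge1$. For $v\le1$ we have $t^2/(2v)\ge t^2/4+1/(4v)$, so this range contributes $O(e^{-st^2/8})$. The range $v>1$ contributes an amount comparable to $\int_1^\infty v^{q-3/2}e^{-sd}\,dv$. If $c=0$, the substitution $v=t^2y$ shows that this is $\asymp|t|^{2q-1}$. If $c>0$, the substitution $v=|t|y/c$ turns it into
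$$(|t|/c)^{q-1/2}\int_{c/|t|}^\infty y^{q-3/2}\exp\Big(-\frac{sc|t|(y-1)^2}{2y}\Big)dy.$$
By Laplace's method at $y=1$, this is $\asymp|t|^{q-1}$.

(b) On $(0,1]$ we have $t\gamma(t)\le\bar\gamma(t)\le Ct\gamma(t)$. Hence $\omega\asymp\gamma$ there, and by continuity on each $(0,R]$. Also $(\log\bar\gamma)'\ge1/(Ct)$, so $\bar\gamma(t/2)\le2^{-1/C}\bar\gamma(t)$. We may therefore take $\lambda_0=2^{1-1/C}$. Since $\omega$ decreases on $(0,1]$ and is a power on $[1,\infty)$, the comparison $\omega(t)\asymp\omega(t')$ follows. Together with (a), this gives $Z_s\asymp\omega$. ∎

Under (A₁), it follows from (4) that, uniformly in $x$ and $v$,
$$
\pi_X(x)\asymp e^{-U(x)}\omega(x),\qquad\pi(v\mid x)\asymp\frac{e^{-D(x,v)}}{\omega(x)},\qquad\mathbb E_\pi\big[e^{D/2}\mid X=x\big]\lesssim1.\tag{8}
$$

### Decomposition along the cone

A nonzero vector of a linear subspace of $\mathbb R^{n+m}$ is *elementary* if its support is minimal under inclusion. We use Rockafellar's theorem [5]. It states that there are finitely many elementary vectors up to scaling, and that every vector $y$ of the subspace is a sum of elementary vectors $y'$ that *conform* to it, meaning that $y'_jy_j>0$ whenever $y_j'\ne0$.

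Apply this to the subspace $\{(x,Bx):x\in\mathbb R^n\}$. Let $\mathcal U$ be the finite set of $u$ such that $|u|_1=1$ and $(u,Bu)$ is elementary. Let $\mathcal U_0=\mathcal U\cap\mathcal C$, and put
$$\tau_u(x)=\min_{i\in I(u)}x_i/u_i .$$

**Lemma 5.** *Every $x\in\mathbb R^n$ can be written as $x=w+\sum_{u\in\mathcal U_0}t_uu$ with $t_u\ge0$, where*
$$|w_i|\le|x_i|,\qquad|w|_1\lesssim\rho(x),\qquad t_u\le\tau_u(x)\ \text{ whenever }t_u>0.$$
*If $u\in\mathcal U_0$ and $j\in I(u)$, the columns of $B$ indexed by $I(u)\setminus\{j\}$ are linearly independent.*

*Proof.* Take a conformal decomposition $(x,Bx)=\sum_{u\in\mathcal U}t_u(u,Bu)$ with $t_u\ge0$. There is no cancellation in any coordinate. Hence $|x_i|=\sum_ut_u|u_i|$ and $\rho(x)=\sum_ut_u\rho(u)$.

Let $w=\sum_{u\notin\mathcal U_0}t_uu$. The first identity and conformality give $|w_i|\le|x_i|$ and the bound on $t_u$. The second identity gives $|w|_1\lesssim\rho(x)$, because $\rho>0$ on the finite set $\mathcal U\setminus\mathcal U_0$. The last assertion follows from the minimality of the support of $(u,0)$. ∎

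### The energy estimate

Put
$$J_v(z)=U(z)+D(z,v)=\ell(Bz)+\sum_i\Big(\frac{z_i^2}{2v_i}-\mu_iz_i+\frac{c_i^2v_i}2\Big).$$
This function is convex and coercive in $z$, and $\pi(z\mid v)\propto e^{-J_v(z)}$.

**Lemma 6.** *There are $\varepsilon\in(0,1)$ and $C$ such that, for all $x$ and $v$,*
$$\min J_v\le(1-\varepsilon)U(x)+\tfrac32D(x,v)+C,$$
$$\pi(x\mid v)\le C\,e^{-\varepsilon U(x)+D(x,v)/2}\prod_i\max(1,v_i^{-1/2}).$$

*Proof.* Write $x=w+x^*$ as in Lemma 5, so that $x^*\in\mathcal C$. Let $\theta\in(0,1)$, let $\xi$ satisfy $|\xi_i|\le\min(1,\sqrt{v_i})$, and put
$$z=(1-\theta)x+\theta(x^*+\xi)=x+\theta(\xi-w).$$
Since $\rho(x^*+\xi)\le\rho(\xi)\lesssim1$, convexity and (5) give $U(z)\le(1-\theta)U(x)+C$.

Next use $(y+y')^2\le\frac54y^2+5y'^2$, and then (6) with $y=w_i$:
$$
\begin{aligned}
D(z,v)&\le\tfrac54D(x,v)+5\theta^2\sum_i\frac{w_i^2+\xi_i^2}{v_i}\\
&\le\tfrac54D(x,v)+5\theta^2\big(2D(x,v)+2N(w)+n\big).
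\end{aligned}
$$
By Lemma 5 and (5), $N(w)\le C_1(1+U(x))$. Choose $\theta$ with $10\theta^2\le1/4$ and $10C_1\theta\le1/2$, and set $\varepsilon=\theta/2$. Then
$$J_v(z)\le(1-\varepsilon)U(x)+\tfrac32D(x,v)+C.$$
This proves the first claim.

As $\xi$ varies, $z$ fills a box of volume $\prod_i2\theta\min(1,\sqrt{v_i})$. Restricting the denominator of $\pi(x\mid v)=e^{-J_v(x)}/\int e^{-J_v}$ to this box proves the second claim. ∎

## 4. A weak Poincaré inequality

Throughout this section we assume (A₁).

**Lemma 7.** *There is $R$ such that, with $\Omega=\{\rho\le R\}$,*
$$\int f^2d\pi_X\lesssim\mathcal E(f)+\int_\Omega f^2d\pi_X\qquad\text{for all }f\in L^2(\pi_X).$$

*Proof.* Let $z_0$ minimize $J_v$, and put $J(y)=J_v(z_0+y)-J_v(z_0)$. Convexity gives $J(y/2)\le J(y)/2$, so $\int e^{-J/2}\le2^n\int e^{-J}$. In other words, $e^{(J_v(X)-\min J_v)/2}$ has conditional mean at most $2^n$ given $V=v$. By Jensen's inequality,
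$$\mathbb E_\pi[U(X)\mid V=v]\le\mathbb E_\pi[J_v(X)\mid V=v]\le\min J_v+2n\log2 .$$

Insert Lemma 6, average over $\pi(v\mid x)$, and use (8). For $G=1+U$ this gives
$$PG\le(1-\varepsilon)G+C.$$
By (5), for large $R$ we have $PG/G\le1-\varepsilon/2+C\mathbf 1_\Omega$. Now apply (7). ∎

The set $\Omega$ is unbounded when $\mathcal C\ne\{0\}$. The next lemma controls functions on it.

**Lemma 8 (Hardy inequality).** *For every bounded measurable $f$ there is $\bar f\in[\inf f,\sup f]$ such that*
$$\int_\Omega\frac{(f-\bar f)^2}{1+N}\,d\pi_X\lesssim\mathcal E(f).$$

*Proof.* Let $\bar f$ be the $\nu$-average of $Tf$ over $(1,2)^n$. Subtracting a constant, we may assume $\bar f=0$. Put $\Phi=1/(1+N)$ and
$$\Delta(x)=\int\big(f(x)-Tf(v)\big)^2\pi(v\mid x)\,\nu(dv).$$
Then $\int\Delta\,d\pi_X=\mathcal E(f)$. By (5) and (8), $\pi_X\asymp\omega$ on $\Omega$ and on every bounded set.

*Step 1: a pointwise inequality.* Let $C_0=4+\max_ic_i$. Call $x'$ a *neighbour* of $x$ if, for every $i$,
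$$|x_i|\le|x_i'|\le2|x_i|\qquad\text{and}\qquad c_i(|x_i'|-|x_i|)^2\le C_0|x_i|.$$
For neighbours, (6) gives
$$d_i(x_i',v_i)\le2d_i(x_i,v_i)+\frac{(|x_i'|-|x_i|)^2}{v_i}\le4d_i(x_i,v_i)+2C_0.$$
Also $\omega(x')\asymp\omega(x)$. By (8) and Lemma 4 with $s=4$,
$$\int\min\{\pi(v\mid x),\pi(v\mid x')\}\,\nu(dv)\gtrsim\frac1{\omega(x)}\int e^{-4D(x,v)}\nu(dv)\gtrsim1.$$
Integrate the inequality $(f(x)-f(x'))^2\le2(f(x)-Tf(v))^2+2(f(x')-Tf(v))^2$ against this minimum. For neighbours we obtain
$$
(f(x)-f(x'))^2\lesssim\Delta(x)+\Delta(x').\tag{9}
$$

*Step 2: one half-line.* Choose $r_0>0$ such that $r_0|u_i|\ge1$ for all $u\in\mathcal U_0$ and $i\in I(u)$. Fix $u\in\mathcal U_0$ and $z$ with $\tau_u(z)=0$. In this step, $f(t)$, $\Delta(t)$, $\Phi(t)$ and $\omega(t)$ denote values at $z+tu$, for $t\ge r_0$. We claim that, uniformly in $z$,
$$
\int_{2r_0}^\infty f^2\Phi\omega\,dt\lesssim\int_{r_0}^{2r_0}f^2\Phi\omega\,dt+\int_{r_0}^\infty\Delta\,\omega\,dt.\tag{10}
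$$

For $i\in I(u)$ we have $|z_i+tu_i|=|z_i|+t|u_i|\ge1$, and $z_i=0$ for at least one such $i$. Put $\beta_*=\min_{i\in I(u)}\beta_i>1$. Then $\Phi$ and $\omega$ are nonincreasing in $t$, and
$$\omega(t)\lesssim\omega(2t)\le2^{-\beta_*}\omega(t).$$
In particular, all the integrals in (10) are finite.

For $r\ge r_0$, let $M=\lceil(1+rN(u))^{1/2}\rceil$. For $t\in[r,2r]$, put $t_l=2^{l/M}t$ for $0\le l\le M$. Then $t_{l+1}-t_l\le t_l/M$ and $c_it_l|u_i|/M^2\le4$. Hence $z+t_{l+1}u$ is a neighbour of $z+t_lu$. By (9) and the Cauchy–Schwarz inequality,
$$(f(2t)-f(t))^2\lesssim M\sum_{l=0}^M\Delta(t_l).$$
We also have $\Phi(t)\le4/M^2$ and $\omega(t)\lesssim\omega(t_l)$. Therefore
$$\int_r^{2r}(f(2t)-f(t))^2\,\Phi\omega\,dt\lesssim\int_r^{4r}\Delta\,\omega\,dt .$$
Sum this over $r=2^jr_0$, $j\ge0$. For every $\eta>0$ it follows that
$$
\begin{aligned}
\int_{2r_0}^\infty f^2\Phi\omega\,dt&\le2^{1-\beta_*}\int_{r_0}^\infty f(2t)^2\,\Phi(t)\omega(t)\,dt\\
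&\le(1+\eta)2^{1-\beta_*}\int_{r_0}^\infty f^2\Phi\omega\,dt+C_\eta\int_{r_0}^\infty\Delta\,\omega\,dt.
\end{aligned}
$$
Choose $\eta$ with $(1+\eta)2^{1-\beta_*}<1$ and rearrange. This proves (10).

*Step 3: reduction to a bounded set.* Enumerate $\mathcal U_0$ as $u^1,u^2,\dots$. Put $\Omega_0=\Omega$ and $\Omega_j=\Omega_{j-1}\cap\{\tau_{u^j}\le2r_0\}$.

Fix $j$ and write $u=u^j$. Each line parallel to $u$ contains exactly one point $z$ with $\tau_u(z)=0$, and then $\tau_u(z+tu)=t$. On the half-line $t>0$, the function $\rho$ is constant. Decreasing $t$ along this half-line moves coordinates towards zero without changing their signs. It therefore preserves every inequality $\tau_{u^l}\le2r_0$.

Consequently, if the line meets $\Omega_{j-1}\setminus\Omega_j$, then its half-line $t\ge r_0$ lies in $\Omega$ and its segment $r_0\le t\le2r_0$ lies in $\Omega_j$. Integrating (10) over these lines gives
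$$\int_{\Omega_{j-1}}f^2\Phi\omega\,dx\lesssim\int_{\Omega_j}f^2\Phi\omega\,dx+\mathcal E(f).$$

On the last of the sets $\Omega_j$, Lemma 5 gives $|x|_1\le CR+2r_0|\mathcal U_0|$. So for some $R'\ge1$,
$$\int_\Omega f^2\Phi\,d\pi_X\lesssim\int_{[-R',R']^n}f^2\omega\,dx+\mathcal E(f).$$

*Step 4: the coordinate hyperplanes.* Fix all coordinates except $x_i=t$. For $0<|t|\le1$, the point with coordinate $t$ is a neighbour of the point with coordinate $t/2$. By (9) and Lemma 4(b),
$$
\begin{aligned}
\int_{|t|\le1/2}f^2\omega_i\,dt&=\frac12\int_{|t|\le1}f(t/2)^2\omega_i(t/2)\,dt\\
&\le\frac{(1+\eta)\lambda_0}2\int_{|t|\le1}f^2\omega_i\,dt+C_\eta\int_{|t|\le1}\Delta\,\omega_i\,dt.
\end{aligned}
$$
These integrals are finite because $\omega_i\asymp\gamma_i$ on $(0,1]$. Choose $\eta$ with $(1+\eta)\lambda_0<2$ and rearrange. Doing this for $i=1,\dots,n$ in turn gives
$$\int_{[-R',R']^n}f^2\omega\,dx\lesssim\int_Ff^2\omega\,dx+\mathcal E(f),\qquad F=\{x:\tfrac12\le|x_i|\le R'\text{ for all }i\}.$$

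On $F\times(1,2)^n$ we have $\pi(v\mid x)\gtrsim1$. Jensen's inequality then gives $f(x)^2=(f(x)-\bar f)^2\lesssim\Delta(x)$ on $F$. Hence $\int_Ff^2\omega\,dx\lesssim\mathcal E(f)$, which completes the proof. ∎

Apply Lemma 7 to $f-\bar f$. Split $\Omega$ according to whether $N\le r$, and use Lemma 8 on that part. For bounded $f$ and $r\ge1$, we obtain
$$
\operatorname{Var}f\lesssim r\,\mathcal E(f)+(\operatorname{osc}f)^2\,\pi_X(\Omega\cap\{N>r\}),\tag{11}
$$
where $\operatorname{osc}f=\sup f-\inf f$.

## 5. Proof of Theorem 2

### Posterior tails

For $u\in\mathcal C\setminus\{0\}$, put
$$S_r(u)=\{x:|x_i|\ge r\text{ for all }i\in I(u)\},\qquad S_r'(u)=\{v:v_i\ge r^2\text{ for all }i\in I(u)\}.$$

**Lemma 9.** *Assume (A₁). The following hold for $r\ge2$.*

*(a) If $u\in\mathcal C\setminus\{0\}$, then $\pi_X(S_r(u))\gtrsim r^{-\kappa(u)}$.*

*(b) If $u\in\mathcal U_0$, then $\pi_X(S_r(u))\lesssim r^{-\kappa(u)}$. If also $N(u)=0$, then $\pi_V(S_r'(u))\lesssim r^{-\kappa(u)}$.*

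*(c) In the setting of Theorem 2(b), $\pi_X(N>r)\asymp r^{-\kappa}$.*

*Proof.* Write $I=I(u)$ and fix $j\in I$.

(a) Scale $u$ so that $|u_i|\ge2$ for $i\in I$. The tube
$$\{tu+\xi:\ r\le t\le2r,\ \xi_j=0,\ 1\le\xi_i\le2\text{ for }i\ne j\}$$
lies in $S_r(u)$ and has volume $r|u_j|$. On this tube $\rho$ is bounded uniformly in $r$, and $\omega\asymp r^{-\sum_{i\in I}\beta_i}$. Now use (5) and (8).

(b) Each of the two probabilities is a constant times
$$\int e^{-\ell(Bx)}\prod_{i\in I}\tilde g_i(x_i)\prod_{i\notin I}g_i(x_i)\,dx .$$
Here $\tilde g_i$ is the prior sub-density of $X_i$ on the event $|X_i|\ge r$ in the first case, and on the event $V_i\ge r^2$ in the second. In both cases,
$$\sup\tilde g_i\lesssim r^{-\beta_i},\qquad\int\tilde g_i\lesssim r^{1-\beta_i}.$$
In the first case this follows from Lemma 4(a). In the second it follows from (T), since $\beta_i=1-2q_i$.

For $i\in I\setminus\{j\}$, bound $\tilde g_i$ by its supremum, and integrate $e^{-\ell(Bx)}$ over these coordinates. The result is bounded uniformly in the other coordinates, because the corresponding columns of $B$ are independent and $\ell$ grows at least linearly. Integrating the remaining coordinates gives the bound $r^{1-\sum_{i\in I}\beta_i}$.

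(c) The lower bound follows from (a), applied to a minimizing $u$. For the upper bound, Lemma 5 gives
$$N(x)\le C\rho(x)+\sum_{u\in\mathcal U_0}t_uN(u).$$
Hence, for some $\eta>0$, the set $\{N>r\}$ is covered by $\{\rho>\eta r\}$ and the sets $S_{\eta r}(u)$ with $u\in\mathcal U_0$ and $N(u)>0$. By (b), the latter sets have mass $O(r^{-\kappa})$.

The set $\{\rho>\eta r\}$ has exponentially small mass. This follows from (5) and
$$\int e^{U/2}d\pi_X\lesssim\int e^{-\rho_0/2}\,\omega\,dx<\infty .$$
The last integral is finite because each coordinate has $c_i>|\mu_i|$ or $\beta_i>1$. ∎

### The law after one step

Assume (A₁) and fix $V^0=v$. By (4) and (8), the density of $X^1$ with respect to $\pi_X$ satisfies
$$
\zeta(x):=\frac{\pi(x\mid v)}{\pi_X(x)}\le C_v\,\frac{e^{-D(x,v)}}{\omega(x)}.\tag{12}
$$
The numerator has Gaussian decay in $x$, and $1/\omega$ is bounded by a polynomial. So $\zeta$ is bounded and tends to zero as $|x|\to\infty$.

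By reversibility, $X^{k+1}$ has density $P^k\zeta$. Let $\delta_k^X$ be the total variation distance between the law of $X^k$ and $\pi_X$. Markov kernels contract total variation, so
$$\delta^X_{k+1}\le\delta_k(v)\le\delta_k^X.$$
It therefore suffices to estimate $\delta^X_k$.

### Part (b): upper bound

Let $\operatorname{osc}f\le1$. By (11) and Lemma 9(c), there is $C\ge1$ such that $\operatorname{Var}f\le Cr\mathcal E(f)+Cr^{-\kappa}$ for all $r\ge1$. Taking $r=(2C/\operatorname{Var}f)^{1/\kappa}$ gives
$$\mathcal E(f)\ge\eta\,(\operatorname{Var}f)^{1+1/\kappa}$$
for some $\eta>0$ independent of $f$.

Put $s_k=\operatorname{Var}(P^kf)$. Since $0\le P\le I$ and $P$ does not increase oscillation,
$$s_k-s_{k+1}\ge\mathcal E(P^kf)\ge\eta s_k^{1+1/\kappa}.$$
By convexity of $s\mapsto s^{-1/\kappa}$, we have $s_{k+1}^{-1/\kappa}\ge s_k^{-1/\kappa}+\eta/\kappa$ as long as $s_{k+1}>0$. Thus, for every bounded $f$,
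$$
\operatorname{Var}(P^kf)\lesssim(\operatorname{osc}f)^2\,k^{-\kappa}.\tag{13}
$$

For $0\le f\le1$, apply (13) to both $f$ and $\zeta$:
$$\big|\mathbb Ef(X^{2k+1})-\pi_X(f)\big|=\big|\operatorname{Cov}(P^k\zeta,P^kf)\big|\lesssim\|\zeta\|_\infty\,k^{-\kappa}.$$
Since $\delta^X_k$ is nonincreasing, the upper bound follows.

### Part (b): lower bound

Put $N'(v')=\sum_ic_i^2v'_i>0$. The Cauchy–Schwarz inequality gives $|N(x)-N'(v')|^2\le2D(x,v')N'(v')$. Hence
$$\big|\sqrt N-\sqrt{N'}\big|\le\sqrt{2D}.$$

For $r\ge2$, define
$$f=\min\{1,(\sqrt{N/r}-2)_+\},\qquad\psi=\min\{1,(\sqrt{N'/r}-2)_+\}.$$
Then $(f-\psi)^2\le2D/r$ everywhere. On $\{N\le r\}$, we have $f=\psi=0$ unless $D>r/2$. By (3), (8) and Lemma 9(c),
$$\mathcal E(f)\lesssim r^{-1}\pi_X(N>r)+e^{-r/4}\lesssim r^{-1-\kappa},\qquad\pi_X(f^2)\asymp r^{-\kappa}.$$
Letting $r\to\infty$ already shows that there is no spectral gap.

For large $r$, (12) gives $\zeta\le1/4$ wherever $f\ne0$. So for all $x$ and $x'$,
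$$\zeta(x)f(x')^2\le\tfrac14f(x')^2+\|\zeta\|_\infty\big(f(x')-f(x)\big)^2 .$$
Integrate against $\pi_X(dx)P^k(x,dx')$ and use $I-P^k\le k(I-P)$. This gives
$$\langle P^k\zeta,f^2\rangle\le\tfrac14\pi_X(f^2)+2\|\zeta\|_\infty\,k\,\mathcal E(f).$$
Take $r=C'_vk$, with $C'_v$ so large that the right side is at most $\frac12\pi_X(f^2)$. Then
$$\delta^X_{k+1}\ge\langle1-P^k\zeta,f^2\rangle\ge\tfrac12\pi_X(f^2)\gtrsim k^{-\kappa}.$$

Since $f^4\le f^2$, the Cauchy–Schwarz inequality also gives
$$\operatorname{Var}(P^k\zeta)\ge\tfrac14\pi_X(f^2)\gtrsim k^{-\kappa}.$$
The left side is the stationary lag-$2k$ autocovariance of the bounded function $\zeta$. Autocovariances are nonnegative and nonincreasing, because $0\le P\le I$. Together with (13), this proves the remaining assertions of (b).

### Part (a)

Suppose (A₁) holds and $N=0$ on $\mathcal C$. By Lemma 5, $N\lesssim\rho$, so $N$ is bounded on $\Omega$. For a large fixed $r$, the last term of (11) vanishes. Hence $\operatorname{Var}f\lesssim\mathcal E(f)$ for bounded $f$, and by density for all $f\in L^2(\pi_X)$. Since $\zeta$ is bounded, $\delta_k(v)$ decays geometrically for every $v$.

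Conversely, suppose there is a spectral gap. Fix $i$ and $0<t\le1$. Let $f=\mathbf 1\{|x_i|\le t\}$, and let $\chi(v)$ be the $N(\mu_iv,v)$-probability of $[-t,t]$. By (3) and (L),
$$\mathcal E(f)\lesssim\int\chi(1-\chi)\,dH_i .$$
For $v\ge t^2$ we have $\chi(v)\le tv^{-1/2}$. For $v<t^2$ we have
$$1-\chi(v)\le2e^{-(t-|\mu_i|v)_+^2/(2v)}\le2e^{|\mu_i|}e^{-t^2/(2v)}.$$
In both ranges $\chi(1-\chi)\lesssim tv^{-1/2}e^{-t^2/(2v)}$. Thus $\mathcal E(f)\lesssim t\gamma_i(t)$.

On the other hand, (L) and Lemma 4(a) give
$$\operatorname{Var}f\ge\pi_X(|x_i|\le t)\,\pi_X(|x_i|>1)\gtrsim\int_0^t\gamma_i .$$
The spectral gap therefore implies (A₁). The proof of (b) then shows that $N$ must vanish on $\mathcal C$. ∎

## 6. Proof of Theorem 3

The operator $\Lambda$ is compact exactly when $T$ is compact. It is trace class exactly when $T$ is Hilbert–Schmidt. Moreover, $T$ is unitarily equivalent to the integral operator $L^2(dx)\to L^2(\nu)$ with kernel
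$$\mathsf k(x,v)=\sqrt{\pi(x\mid v)\,\pi(v\mid x)}.$$

### Sufficiency

Assume $\mathcal C=\{0\}$ and (A₁). Then $|x|_1\lesssim\rho(x)\lesssim1+U(x)$. By Lemma 6 and (8), there is $\varepsilon'>0$ such that
$$
\mathsf k(x,v)\lesssim\prod_i\mathsf k_i(x_i,v_i),\qquad\mathsf k_i(t,v)^2=\frac{e^{-\varepsilon'|t|}\max(1,v^{-1/2})\,e^{-d_i(t,v)/2}}{\omega_i(t)}.\tag{14}
$$

Fix $\delta\in(0,1]$. If $v>1$ or $|t|>\delta$, then $1/v\le C_\delta(1+d_i)$; in the second case this follows from (6) with $y=t$. In this region, therefore,
$$\mathsf k_i^2\le C_\delta\, e^{-\varepsilon'|t|}e^{-d_i/4}/\omega_i(t).$$
By Lemma 4 with $s=1/4$, the kernel $\mathsf k_i$ is square integrable outside the corner $\{|t|\le\delta,\ v\le1\}$. In particular,
$$
T\,\mathbf 1_{\{\min_i|x_i|>\delta\}}\ \text{ is Hilbert–Schmidt}.\tag{15}
$$
In the corner we have
$$\mathsf k_i(t,v)\lesssim v^{-1/4}e^{-t^2/(8v)}\gamma_i(|t|)^{-1/2},\qquad\nu_i(dv)\lesssim v^{-1/2}H_i(dv).$$

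*Suppose (Bd) holds.* Use $\gamma_i(|t|)\ge\gamma_i(1)$ and integrate in $t$ first. The integral of $\mathsf k_i^2$ over the corner is then $\lesssim\int v^{-1/2}H_i(dv)<\infty$. By (14), $T$ is Hilbert–Schmidt.

*Suppose (SV) holds.* Let $|t|,|t'|\le\delta$. Put $r=\max(|t|,|t'|)$ and $y=r/\sqrt v$. Then
$$
\int_{(0,1]}\mathsf k_i(t,v)\mathsf k_i(t',v)\,\nu_i(dv)\lesssim\frac1{r\gamma_i(r)}\int ye^{-y^2/8}\,v^{-1/2}H_i(dv).\tag{16}
$$
For every $\eta>0$,
$$ye^{-y^2/8}\le\eta e^{-y^2/32}+\frac{11}\eta\big(e^{-y^2/32}-e^{-y^2/8}\big).$$
This is clear for $y\le\eta$. For $y>\eta$ it follows from $e^{3y^2/32}-1\ge3y^2/32$. So the last integral in (16) is at most
$$\eta\,\gamma_i(r/4)+\frac{11}\eta\big(\gamma_i(r/4)-\gamma_i(r/2)\big).$$
By (SV), and since $\eta$ is arbitrary, the right side of (16) is $o(1/r)$ as $r\to0$.

The kernel $1/\max(|t|,|t'|)$ defines a bounded operator on $L^2(\mathbb R)$, by Schur's test with $|t|^{-1/2}$. Hence the operator norm of the corner part of $\mathsf k_i$ tends to zero with $\delta$. The part on $\{|t|\le\delta,\ v>1\}$ tends to zero in Hilbert–Schmidt norm. Thus each $\mathsf k_i$ defines a bounded operator, and $\|\mathsf k_i\mathbf 1_{\{|t|\le\delta\}}\|\to0$.

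All these kernels are nonnegative, so (14) gives
$$\big\|T\mathbf 1_{\{\min_i|x_i|\le\delta\}}\big\|\lesssim\sum_j\big\|\mathsf k_j\mathbf 1_{\{|t|\le\delta\}}\big\|\prod_{i\ne j}\|\mathsf k_i\|\longrightarrow0 .$$
Together with (15), this shows that $T$ is compact.

### Necessity

Suppose $T$ is compact. Since $\pi(x\mid v)>0$, only constants satisfy $\mathcal E(f)=0$. So $P$ has a spectral gap. By Theorem 2, (A₁) holds and $N=0$ on $\mathcal C$.

If $\pi_X(S)\to0$, the unit vectors $\mathbf 1_S/\sqrt{\pi_X(S)}$ tend weakly to zero. For any nonzero test functions $\psi$, compactness therefore gives
$$
\frac{\big(\mathbb E_\pi[\mathbf 1_S(X)\psi(V)]\big)^2}{\mathbb E_\pi\psi(V)^2}\le\|T\mathbf 1_S\|^2=o(\pi_X(S)).\tag{17}
$$

*The cone is trivial.* Otherwise Lemma 5 provides some $u\in\mathcal U_0$. Since $N(u)=0$, we have $c_i=0$ on $I(u)$. For $r\ge2$, $x\in S_r(u)$ and $i\in I(u)$, (T) and Lemma 4 give
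$$\pi(V_i\ge r^2\mid x)\ge\frac{e^{-1/2}\,\nu_i([x_i^2,\infty))}{Z_{i,1}(x_i)}\gtrsim1 .$$
The $V_i$ are independent given $X$. Take $S=S_r(u)$ and $\psi=\mathbf 1_{S'_r(u)}$. By Lemma 9, the left side of (17) is $\gtrsim r^{-\kappa(u)}\asymp\pi_X(S)$. This is a contradiction as $r\to\infty$.

*(SV) holds.* For $0<t\le1$, take $S=\{|x_i|\le t\}$ and $\psi=\min(1,t/\sqrt{v_i})\,\mathbf 1\{v_i\le1\}$. Put
$$\Psi(t)=\int_{(0,1]}\min(1,t^2/v)\,H_i(dv).$$
For $v\le1$, the probability $\chi(v)$ from Section 5 is $\gtrsim\min(1,t/\sqrt v)$. By (L), the left side of (17) is therefore $\gtrsim\Psi(t)$. Also $\pi_X(S)\lesssim t\gamma_i(t)$ by (A₁). So $\Psi(t)=o(t\gamma_i(t))$. With $y=t/\sqrt v$,
$$t\big(\gamma_i(t/2)-\gamma_i(t)\big)=\int y\big(e^{-y^2/8}-e^{-y^2/2}\big)H_i(dv)\lesssim\Psi(t)+t^2=o(t\gamma_i(t)).$$
This is (SV).

*(Bd) holds if $T$ is Hilbert–Schmidt.* The map $f\mapsto\mathbb E_\pi[f(X_i)\mid V_i]$ is a compression of $T$, so it is also Hilbert–Schmidt. Its squared Hilbert–Schmidt norm is the integral of the squared joint density of $(X_i,V_i)$ divided by the product of the marginal densities.

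Use $dt\,H_i(dv)$ as reference measure, and restrict to $0<t,v\le1$. By (L), the joint density is $\gtrsim v^{-1/2}e^{-t^2/(2v)}$. The marginal densities are $\lesssim\gamma_i(t)$ and $\lesssim1$. Hence
$$\int_0^1\frac1{\gamma_i(t)}\int v^{-1}e^{-t^2/v}H_i(dv)\,dt<\infty,$$
where the range $v>1$ adds at most $1/\gamma_i(1)$. Now
$$-\gamma_i'(2t)=\int2tv^{-3/2}e^{-2t^2/v}H_i(dv)\le\int v^{-1}e^{-t^2/v}H_i(dv),$$
and $\gamma_i(t)\lesssim\gamma_i(2t)$ by Lemma 4(b). It follows that $\int_0^2(-\gamma_i'/\gamma_i)<\infty$. So $\gamma_i$ is bounded. ∎

## 7. Proof of Theorem 1(ii)

Here $\ell$ is quadratic, each $H_i$ is a gamma law of shape $p<1/2$, and $\mathcal C=\{0\}$. Let $\varphi$ be the standard normal density. For $0\le s<1$, put
$$M_s=\int|y|^{-s}\varphi(y)\,dy=2^{-s/2}\,\Gamma\big(\tfrac{1-s}2\big)\big/\Gamma\big(\tfrac12\big).$$
Then $\lambda(p)=M_p^2/M_{2p}$. Shifting $\varphi$ can only decrease this integral, since both factors are symmetric and decreasing in $|y|$. It suffices to find the essential spectral radius of $P$.

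**Upper bound.** Given $V=v$, the vector $X$ is Gaussian. Its precision matrix $Q$ satisfies $Q_{ii}\le1/v_i+C$. Since $(Q^{-1})_{ii}\ge1/Q_{ii}$,
$$\mathbb E_\pi\big[|X_i|^{-p}\mid V=v\big]\le M_pv_i^{-p/2}+C .$$

Given $X_i=t$, the variable $t^2/(2V_i)$ has density proportional to $y^{-1/2-p}e^{-y-c_i^2t^2/(4y)}$. By dominated convergence,
$$|t|^p\,\mathbb E_\pi\big[V_i^{-p/2}\mid X_i=t\big]\longrightarrow\frac{2^{p/2}\,\Gamma(\frac{1-p}2)}{\Gamma(\frac12-p)}=\frac{M_p}{M_{2p}}\qquad(t\to0).$$
By (6) and (8), this conditional expectation is bounded when $|t|$ is bounded away from zero.

Put $G(x)=\sum_i|x_i|^{-p}$. The two estimates show that, for every $\eta>0$,
$$PG\le(\lambda(p)+\eta)G+C_\eta .$$
Let $S=\{\min_i|x_i|\le\delta\}$, on which $G\ge\delta^{-p}$. By (7),
$$\|\mathbf 1_SP\mathbf 1_S\|\le\lambda(p)+\eta+C_\eta\delta^p.$$
By (15), $P-\mathbf 1_SP\mathbf 1_S$ is compact. Letting $\delta\to0$ and then $\eta\to0$ shows that the essential spectral radius is at most $\lambda(p)$.

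**Lower bound.** For $0<s<p$, put $f_s=|x_1|^{-s}$, $\psi_s=v_1^{-s/2}$ and $I_s=\int v^{-s}H_1(dv)$. By (L), for $j=0,1,2$,
$$\mathbb E_\pi\big[f_s^j\psi_s^{2-j}\big]=\int v^{-s}\Big[\int|y|^{-js}L_1(\sqrt v\,y)\,\varphi(y-\mu_1\sqrt v)\,dy\Big]H_1(dv).$$
The bracket is uniformly bounded, because $2p<1$. It tends to $L_1(0)M_{jp}$ as $(v,s)\to(0,p)$.

As $s\uparrow p$, we have $I_s\to\infty$, and the probability measures $v^{-s}H_1(dv)/I_s$ concentrate at zero. Hence
$$\mathbb E_\pi\big[f_s^j\psi_s^{2-j}\big]\sim I_s\,L_1(0)\,M_{jp}.$$
It follows that
$$\frac{\langle f_s,Pf_s\rangle}{\|f_s\|^2}\ge\frac{(\mathbb E_\pi f_s\psi_s)^2}{\mathbb E_\pi f_s^2\;\mathbb E_\pi\psi_s^2}\longrightarrow\frac{M_p^2}{M_{2p}}=\lambda(p).$$

The functions $f_s$ stay bounded in $L^1(\pi_X)$, while their $L^2$ norms diverge. So $f_s/\|f_s\|$ tends weakly to zero. The essential spectral radius is therefore at least $\lambda(p)$. ∎
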